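\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ATL}{\ensuremath{\mathsf{ATL}}}
\newcommand{\ATLp}{\ensuremath{\mathsf{ATL}^+}}
\newcommand{\ATLs}{\ensuremath{\mathsf{ATL}^*}}
\newcommand{\GTS}{\ensuremath{\mathsf{GTS}}}
\newcommand{\CGM}{\ensuremath{\mathsf{CGM}}}
\newcommand{\coop}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\,\mathsf{U}\,}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Agt}{\mathbb{A}\mathrm{gt}}
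\newcommand{\St}{\mathrm{St}}
\newcommand{\rbb}{\mathsf{RBB}}
\newcommand{\act}{\mathsf{action}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\oV}{\overline{\mathbf{V}}}
\newcommand{\pl}{\mathbf{P}}
\newcommand{\opl}{\overline{\mathbf{P}}}
\newcommand{\Dtwo}{\mathbf{\Delta}^0_2}

\title{Game-Theoretic Semantics for Full \ATLs\\ with Optimal Time Limit Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a game-theoretic semantics (\GTS) with finite plays for the full logic \ATLs, and more generally for strategic operators with arbitrary co-analytic objectives. Goranko, Kuusisto and R\"onnholm proved for \ATL\ that such a semantics agrees with the compositional one when the players may use all ordinals below the regular branching bound $\rbb(\M)$ of the model. We prove the corresponding equivalence with the bound $\max\{\rbb(\M),\omega_1\}$. We then determine, for each co-analytic objective and each branching bound, the least size of \emph{any} evaluation game with finite plays. In particular, countably many time limits suffice on image-finite models exactly when the objective is both $F_\sigma$ and $G_\delta$. Finally, we show that for analytic objectives the sufficiency of the bound on image-finite models is independent of ZFC.
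\end{abstract}

\section{Introduction}

The \emph{alternating-time temporal logics} \ATL\ and \ATLs\ \cite{AHK02} describe what coalitions of agents can enforce in concurrent game models. Their usual semantics is compositional and refers to infinite paths. In \emph{game-theoretic semantics} (\GTS), a formula is instead declared true when one player, Eloise, can win an evaluation game against another, Abelard.

Goranko, Kuusisto and R\"onnholm \cite{GKR18} gave a \GTS\ for \ATL\ in which all plays are finite. A player who has to reach a goal names an ordinal below a \emph{time limit bound} $\Gamma$ and decreases it at every transition. Their main result is that this \emph{bounded} \GTS\ agrees with the compositional semantics on a model $\M$ whenever $\Gamma\geq\rbb(\M)$. Here $\rbb(\M)$ is the least infinite regular cardinal that exceeds all branching degrees of $\M$. Thus finite time limits are enough on image-finite models. They later extended this result to the fragment \ATLp\ of \ATLs\ \cite{GKR21}. Both constructions rely on temporal goals being verified or falsified once and for all, which is not so for an objective such as $\G\F p$.

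We remove this restriction. In our game, each player keeps ordinal clocks on the states of a tableau for the paths that he or she wants to avoid. Every infinite path is unwanted by somebody, so some clock must eventually run out. We prove that the game agrees with the compositional semantics of \ATLs\ for every
\[
\Gamma\ \geq\ \max\{\rbb(\M),\omega_1\}.
\]
The same holds for all Borel objectives and, when $\Gamma$ is a cardinal, for all co-analytic ones (Theorem~\ref{thm:equiv}).

It is natural to ask whether a better designed game could do with $\rbb(\M)$, as for \ATL\ and \ATLp. The answer is no. Fix an infinite regular cardinal $\kappa$, and consider all evaluation games with finite plays that are correct on the models with $\rbb(\M)\leq\kappa$. For a co-analytic objective and a coalition other than $\emptyset$ and $\Agt$, the least number of control states of such a game is as follows (Theorem~\ref{thm:optimal}).
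\begin{center}
\begin{tabular}{lll}
objective & example & least size\\ \hline
clopen & $\X p$ & finite\\
$F_\sigma$ and $G_\delta$, not clopen & $\F p$, \ $\F p_1\vee\G p_2$ & $\kappa$\\
all others & $\G\F p$, \ $\F\G p$ & $\max\{\kappa,\aleph_1\}$
\end{tabular}
\end{center}
The class of objectives cannot be enlarged to include the analytic ones either. It is consistent with ZFC that some analytic objective has no game of size $\aleph_1$, even on binary branching models (Theorem~\ref{thm:limit}).

The following earlier work is closest to ours or supplies ideas that we use.
\begin{itemize}
\item The one step games, the ordinal time limits and the device of claims and challenges come from \cite{GKR18,GKR21}. All objectives treated there lie in the first two rows of the table.
\item Hella, Kuusisto and R\"onnholm \cite{HKR20} give a bounded \GTS\ for the modal $\mu$-calculus, with the bound $\mathrm{card}(\M)^+$. Adapting it to strategic modalities and translating \ATLs\ into fixed point logic \cite{AHK02,AHM01} would give an indirect game with finite plays for \ATLs. That route covers only $\omega$-regular objectives and gives no lower bounds.
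\item Ordinal rankings of the runs of an automaton are used as proofs of correctness by Vardi \cite{Var91}. Auxiliary ordinal moves for co-analytic games go back to Martin \cite{Mar70}, and a race between two tree representations appears in Blackwell \cite{Bla67}. Our tableau for \ATLs\ is that of Vardi and Wolper \cite{VW94}.
\item Our lower bound for image-finite models rests on theorems of Hurewicz (see \cite{Kec95}). A gap between $\omega^2$ and $\omega_1$, like the one we meet for \ATLs, was proved for ranks in monadic second-order logic by Niwi\'nski, Parys and Skrzypczak \cite{NPS26}. The objective in Theorem~\ref{thm:limit} is modelled on the games for $\sigma$-bounded sets of Kechris \cite{Kec77}.
\end{itemize}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:gts} defines the games. In Section~\ref{sec:embedded} we analyse the subgames for strategic operators. Section~\ref{sec:main} proves the equivalence with the compositional semantics, the optimality of the bound and the independence result. Two technical proofs are placed in the appendix.

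\section{Preliminaries}\label{sec:prelim}

We work in ZFC and use \cite{Kec95} as our reference for descriptive set theory.

\begin{definition}
A \textbf{concurrent game model} (\CGM) $\M$ consists of a finite non-empty set $\Agt$ of agents, a non-empty set $\St$ of states, a valuation of the proposition symbols, a non-empty set of actions for each agent at each state, and a transition function $o$. For a coalition $A\subseteq\Agt$, let $\overline A=\Agt\setminus A$, and let $\act(A,q)$ be the set of tuples of actions available to $A$ at $q$. Tuples $\alpha\in\act(A,q)$ and $\beta\in\act(\overline A,q)$ determine a \textbf{successor} $o(q,\alpha,\beta)$ of $q$.
\end{definition}

A \textbf{path} is an infinite sequence of states, each a successor of the previous one. A \textbf{history} $h$ is a non-empty finite prefix of a path. We write $\last(h)$ for its last state and $h^-$ for $h$ with that state removed. A \textbf{collective strategy} for $A$ assigns to each history $h$ an element of $\act(A,\last(h))$.

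The \textbf{branching degree} of a state is the number of its successors. The \textbf{regular branching bound} $\rbb(\M)$ is the least infinite regular cardinal above all branching degrees. The model is \textbf{image-finite} if $\rbb(\M)=\omega$. We put
\[
\rbb^*(\M):=\max\{\rbb(\M),\omega_1\}.
\]
This cardinal is regular and uncountable, so fewer than $\rbb^*(\M)$ histories begin at any given state.

\begin{definition}
An \textbf{objective} of arity $n$ is a set $W\subseteq C^\omega$, where $C=\mathcal P(\{1,\dots,n\})$ is the set of \textbf{colours}. Formulae are given by
\[
\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\coop{A}W(\varphi_1,\dots,\varphi_n).
\]
The \textbf{compositional semantics} $\models$ treats atoms and Boolean connectives as usual. For a strategic formula, put $\col(q):=\{i\mid\M,q\models\varphi_i\}$, and extend $\col$ to sequences letter by letter. Then $\M,q\models\coop{A}W(\varphi_1,\dots,\varphi_n)$ iff $A$ has a collective strategy such that $\col(\Lambda)\in W$ for every path $\Lambda$ from $q$ that can arise under it.
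\end{definition}

The logic \ATLs\ is the case where each $W$ is defined by a path formula $\Phi$ built with $\neg$, $\vee$, $\X$ and $\mathsf U$ from its maximal state subformulae $\varphi_1,\dots,\varphi_n$. Such objectives are $\omega$-regular, hence Borel in the product topology of $C^\omega$. Borel objectives also cover, for instance, the mean-payoff guarantees of \cite{Naj26} over a fixed finite set of weights coded by proposition symbols.

We write $\Dtwo$ for the class of sets that are both $F_\sigma$ and $G_\delta$. The objectives of \ATL\ and \ATLp\ are Boolean combinations of open sets, so they belong to $\Dtwo$. For $K\subseteq C^\omega$, let $\Pre(K)$ be the set of finite prefixes of elements of $K$. Identifying $K$ with $\Pre(K)$ makes the non-empty closed sets a compact metrizable space $\mathcal K$.

\section{Game-theoretic semantics}\label{sec:gts}

\subsection{Unbounded evaluation games}

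If $\pl$ is one of the two players, $\opl$ denotes the other. In the \textbf{one step game} $\step(\pl,A,q)$, first $\pl$ picks $\alpha\in\act(A,q)$ and then $\opl$ picks $\beta\in\act(\overline A,q)$. The result is the state $o(q,\alpha,\beta)$.

\begin{definition}\label{def:unbounded}
A \textbf{position} of the \textbf{unbounded evaluation game} is a triple $(\V,q,\psi)$. The player $\V$ is the \textbf{verifier} of the position and $\oV$ is the \textbf{falsifier}. The game for $\varphi$ at $q$ starts from $(\text{Eloise},q,\varphi)$ and has the following rules.
\begin{enumerate}
\item At $(\V,q,p)$ the game ends. The verifier wins if $p$ holds at $q$, and otherwise loses.
\item From $(\V,q,\neg\psi)$ the game moves to $(\oV,q,\psi)$.
\item At $(\V,q,\psi\vee\theta)$ the verifier chooses $(\V,q,\psi)$ or $(\V,q,\theta)$.
\item At $(\V,q_0,\coop{A}W(\varphi_1,\dots,\varphi_n))$ an \textbf{embedded game} starts from $q_0$. It proceeds in rounds, and a round at a state $q$ goes as follows.
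\begin{itemize}
\item[i)] $\V$ \textbf{declares} a colour $c\in C$.
\item[ii)] $\oV$ may \textbf{challenge} an index $i\leq n$. The evaluation game then continues from $(\V,q,\varphi_i)$ if $i\in c$, and from $(\oV,q,\varphi_i)$ if $i\notin c$.
\item[iii)] If there is no challenge, $\step(\V,A,q)$ gives the state of the next round.
\end{itemize}
An infinite embedded game is won by $\V$ if the sequence of declared colours is in $W$, and by $\oV$ otherwise.
\end{enumerate}
\end{definition}

We refer to the verifier as ``she'' and to the falsifier as ``he''.

\subsection{Bounded evaluation games}

\begin{definition}
A \textbf{tableau} $\B$ over $C$ has a countable set $Q$ of states, a finite set $I\subseteq Q$ of initial states, and a set of transitions $(s,c,s')\in Q\times C\times Q$, finitely many from each state. Some transitions are \textbf{marked}. The language $L(\B)\subseteq C^\omega$ consists of the words having a run that starts in $I$ and uses marked transitions infinitely often.
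\end{definition}

\begin{lemma}
Every analytic subset of $C^\omega$ is the language of a tableau.
\end{lemma}

\begin{proof}
The set $N$ of binary sequences with infinitely many ones is homeomorphic to $\omega^\omega$. So an analytic set is the projection of a set $D\cap(C^\omega\times N)$, where $D\subseteq(C\times\{0,1\})^\omega$ is closed. Take as states the finite prefixes of elements of $D$, with the empty word initial. Appending $(c,b)$ is a transition that reads $c$, and it is marked iff $b=1$.
\end{proof}

For every co-analytic objective $W$ we now fix two tableaux. The verifier's tableau $\B_{\V}$ has the language $C^\omega\setminus W$. If $W$ is Borel, the falsifier's tableau $\B_{\oV}$ has the language $W$. If $W$ is not Borel, $\B_{\oV}$ has a single state, which is initial and has a marked loop for every colour. In either case
\begin{equation}\label{eq:cover}
L(\B_{\V})\cup L(\B_{\oV})=C^\omega .
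\end{equation}
For \ATLs\ we use the finite tableaux of Section~\ref{sec:ltl}. Otherwise the choice is immaterial.

A \textbf{clock setting} for a tableau is a map $f$ from a finite set of its states to ordinals. A \textbf{$c$-update} of $f$ is a clock setting $f'$ such that:
\begin{itemize}
\item $\dom(f')$ is the set of targets of transitions $(s,c,s')$ with $s\in\dom(f)$;
\item $f'(s')\leq f(s)$ for each such transition, and $f'(s')<f(s)$ if it is marked.
\end{itemize}
Note that an update never increases the largest clock value.

\begin{definition}
Let $\Gamma>0$ be an ordinal. The \textbf{$\Gamma$-bounded evaluation game} is obtained by adding clocks to the embedded games of Definition~\ref{def:unbounded}. Before the first round, $\V$ and then $\oV$ choose a clock setting on the initial states of their own tableau, with values below $\Gamma$. Each round gets one more phase.
\begin{itemize}
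\item[iv)] First $\V$ and then $\oV$ replace their own setting by a $c$-update of it, where $c$ is the colour declared in this round. The first player unable to do so loses the evaluation game.
\end{itemize}
We write $\M,q\models_\Gamma^g\varphi$ if Eloise has a winning strategy in the $\Gamma$-bounded game for $\varphi$ at $q$, and $\M,q\models_u^g\varphi$ if she has one in the unbounded game.
\end{definition}

\begin{proposition}\label{prop:finite}
Every play of a bounded evaluation game is finite.
\end{proposition}

\begin{proof}
A challenge leads to a proper subformula, so it suffices to consider a single embedded game. If it were infinite, then by \eqref{eq:cover} one of the tableaux would have a run on the declared colours with infinitely many marked transitions. The clock values along this run would never increase and would decrease infinitely often. This is impossible.
\end{proof}

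By backward induction, the bounded games are therefore determined, with strategies that depend only on the current situation, including the clock settings.

\begin{example}
Consider $\coop{A}\G\F p$. One possible $\B_{\oV}$ has a single state, whose loop is marked when $p$ is declared. The falsifier's clock then limits how often he will let $p$ occur. One possible $\B_{\V}$ has an initial state $s_0$, with unmarked transitions to $s_0$ and $s_1$ on all colours, and a marked loop at $s_1$ on the colour without $p$. The verifier's clock at $s_1$ is a deadline for the next $p$. After each $p$ she may raise it again, up to the value of her clock at $s_0$.
\end{example}

\subsection{Tableaux for \ATLs}\label{sec:ltl}

For \ATLs\ the game can be read off the formula, without determinizing an automaton. Let $\Phi$ be a path formula, with $\varphi_1,\dots,\varphi_n$ treated as atoms, and let $U$ be its set of until-subformulae. A \textbf{scenario} is a set $H$ of subformulae of $\Phi$ that respects the truth tables of $\neg$ and $\vee$. Write $H\xrightarrow{c}H'$ if, for all subformulae of the displayed forms,
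\begin{itemize}
\item $\varphi_i\in H$ iff $i\in c$;
\item $\X\Psi\in H$ iff $\Psi\in H'$;
\item $\Psi\U\Theta\in H$ iff either $\Theta\in H$, or both $\Psi\in H$ and $\Psi\U\Theta\in H'$.
\end{itemize}
The states of both tableaux are pairs $(H,P)$, where $P\subseteq U$ is a set of pending formulae. Given $H\xrightarrow{c}H'$, let $P_0$ consist of those $\Psi\U\Theta\in P\cap H$ with $\Theta\notin H$. If $P_0\neq\emptyset$, there is an unmarked $c$-transition from $(H,P)$ to $(H',P_0)$. Otherwise there is a marked one to $(H',U)$. The state $(H,U)$ is initial in $\B_{\oV}$ if $\Phi\in H$, and initial in $\B_{\V}$ if $\Phi\notin H$.

A run has infinitely many marked transitions exactly when it postpones no until-formula forever. By induction on subformulae, this happens exactly when each of its scenarios is the set of subformulae true at that point of the word \cite{VW94}. So the two tableaux have the required languages.

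Moreover, each pair $c,H'$ determines a unique $H$ with $H\xrightarrow{c}H'$. Hence at every moment there is exactly one clock for each scenario. It is held by the player who would lose if that scenario came true.

\section{Analysing embedded games}\label{sec:embedded}

Call a position $(\pl,q,\psi)$ \textbf{correct} if $\pl$ has a winning strategy from it when $\M,q\models\psi$, and $\opl$ has one otherwise. Throughout this section we fix a position $(\V,q_0,\varphi)$ with $\varphi=\coop{A}W(\varphi_1,\dots,\varphi_n)$ and $W$ co-analytic. We assume that all positions $(\pl,q,\varphi_i)$ are correct in the game under discussion.

A player is \textbf{honest} if, as verifier, she always declares $\col(q)$, or, as falsifier, he challenges a wrong index as soon as a declaration differs from $\col(q)$, and never challenges otherwise. By our assumption, an honest player can win after any challenge. So when we describe a winning strategy for an honest player, we need only consider plays in which the true colours are declared and no challenge occurs.

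\subsection{Plans and rankings}

A \textbf{plan} for $\V$ is a collective strategy for $A$. A plan for $\oV$ assigns to each history $h$ a response function $\act(A,\last(h))\to\act(\overline A,\last(h))$. The \textbf{tree} of a plan is the set of histories from $q_0$ that can arise under it. A plan for $\V$ is \textbf{good} if the colour sequences of all infinite branches of its tree lie in $W$. A plan for $\oV$ is good if they all lie outside $W$.

\begin{lemma}\label{lem:plan}
If $\M,q_0\models\varphi$, then $\V$ has a good plan. If $\M,q_0\not\models\varphi$ and $W$ is Borel, then $\oV$ has a good plan.
\end{lemma}

\begin{proof}
The first claim is the definition of truth. For the second, let the players repeat the one step game forever from $q_0$, with $\V$ winning iff the colour sequence is in $W$. By Martin's theorem, games of perfect information with a Borel winning condition are determined, over any set of moves \cite[Theorem~20.5]{Kec95}. So one player has a winning strategy $\tau$.

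This strategy may depend on past actions, and we turn it into a plan by recursion. To each history $h$ that arises we attach a finite play $\hat h$ that follows $\tau$ and has the state sequence $h$. At $h$, the plan acts as $\tau$ does after $\hat h$. For each state $q'$ that may result, we attach to $hq'$ one extension of $\hat h$ by a round that follows $\tau$ and leads to $q'$. Every branch of the plan's tree is then the state sequence of a play following $\tau$, so the plan is good. Since $\varphi$ is false, it is a plan for $\oV$.
\end{proof}

A \textbf{ranking} of a directed graph with some marked edges is a map from its nodes to ordinals that does not increase along edges and decreases along marked edges.

\begin{lemma}\label{lem:rank}
Suppose that no path of a graph contains infinitely many marked edges. Then the graph has a ranking whose range is an ordinal of cardinality at most the number of nodes.
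\end{lemma}

\begin{proof}
Write $e\succ e'$ if some finite path from $e$ to $e'$ contains a marked edge. There is no infinite $\succ$-descending sequence, so we can define $\rho(e)=\sup\{\rho(e')+1\mid e\succ e'\}$. The range of $\rho$ is an initial segment of the ordinals. If there is an edge from $e$ to $e'$, then $e'\succ e''$ implies $e\succ e''$, so $\rho(e')\leq\rho(e)$. If the edge is marked, then $e\succ e'$, so $\rho(e')<\rho(e)$.
\end{proof}

We call this $\rho$ the \textbf{canonical ranking}.

Let $T$ be the tree of a plan and $\B$ a tableau. The graph $T\otimes\B$ has an edge from $(h,s)$ to $(hq',s')$ whenever $hq'\in T$ and $(s,\col(\last(h)),s')$ is a transition of $\B$. The edge is marked if the transition is. We keep only the nodes reachable from the nodes $(q_0,s)$ with $s$ initial.

\begin{lemma}\label{lem:transfer}
Suppose that a player $\pl$ has a plan with tree $T$, and that $T\otimes\B_{\pl}$ has a ranking $\rho$ with values below $\Gamma$. Then $\pl$ has a winning strategy from $(\V,q_0,\varphi)$ in the $\Gamma$-bounded game.
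\end{lemma}

\begin{proof}
Let $\pl$ be honest and follow the plan. After the history $h$, the domain of $\pl$'s clock setting must be the set of all $s$ such that $(h,s)$ is a node of $T\otimes\B_{\pl}$. Let $\pl$ use the setting $s\mapsto\rho(h,s)$. Since $\rho$ is a ranking, each new setting is an update of the previous one, so $\pl$ is never stuck. The play is finite by Proposition~\ref{prop:finite}, so $\pl$ wins.
\end{proof}

This strategy works whatever ordinals the opponent uses.

\subsection{Finding sufficient time limit bounds}

\begin{proposition}\label{prop:general}
Let $\pl$ have a good plan with tree $T$, where $\pl=\V$ or $W$ is Borel. Then $T\otimes\B_{\pl}$ has a ranking with values below $\rbb^*(\M)$.
\end{proposition}

\begin{proof}
A path of $T\otimes\B_{\pl}$ with infinitely many marked edges would give a branch of $T$ whose colour sequence is in $L(\B_{\pl})$. There is no such branch, since the plan is good. The graph has at most $\mathrm{card}(T)\cdot\aleph_0<\rbb^*(\M)$ nodes, so Lemma~\ref{lem:rank} applies.
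\end{proof}

On image-finite models this bound is $\omega_1$. For objectives in $\Dtwo$ it can be lowered, uniformly in the model.

\begin{proposition}\label{prop:countable}
Let $W\in\Dtwo$. There is a countable ordinal $\Gamma_W$, depending only on the tableaux, with the following property. If $\M$ is image-finite and $\pl$ has a good plan with tree $T$, then $T\otimes\B_{\pl}$ has a ranking with values below $\Gamma_W$.
\end{proposition}

\begin{proof}
Put $Y=C^\omega\setminus L(\B_{\pl})$. For either player $Y$ is $G_\delta$, say $Y=\bigcap_j O_j$ with each $O_j$ open. By compactness, $K\subseteq O_j$ is an open condition on $K\in\mathcal K$. Hence $\{K\in\mathcal K\mid K\subseteq Y\}$ is Borel.

For such a $K$, form the graph whose nodes are the pairs $(u,s)$, where $u\in\Pre(K)$ and $s$ is reachable from an initial state by reading $u$. A transition $(s,c,s')$ gives an edge from $(u,s)$ to $(uc,s')$ when $uc\in\Pre(K)$, with the same marking. As $K$ is closed and disjoint from $L(\B_{\pl})$, no path has infinitely many marked edges. The disjoint union over all these $K$ of the relations $\succ$ of Lemma~\ref{lem:rank} is therefore a well-founded Borel relation on the triples $(K,u,s)$. Every analytic well-founded relation on a standard Borel space has countable rank \cite[Theorem~31.1]{Kec95}. So all the canonical rankings $\rho_K$ take values below a single countable ordinal. Let $\Gamma_W>0$ be such an ordinal for both players.

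Now let $K$ be the set of colour sequences of the branches of $T$. The tree $T$ is finitely branching, so $K$ is compact, and $K\subseteq Y$ because the plan is good. The map $(h,s)\mapsto\rho_K(\col(h^-),s)$ is the required ranking.
\end{proof}

For \ATLs\ the bounds can be made explicit. The proof is in the appendix.

\begin{proposition}\label{prop:regular}
Let $W$ be $\omega$-regular and let its tableaux be finite. There is $k<\omega$, depending only on the tableaux, with the following property. A player $\pl$ who has a good plan has one whose tree $T$ admits a ranking of $T\otimes\B_{\pl}$ with values
\begin{enumerate}
\item below $\omega\cdot k$, if $W\in\Dtwo$ and $\M$ is image-finite;
\item below $N\cdot k$, if $\M$ has $N<\omega$ states.
\end{enumerate}
\end{proposition}

A clock below $\omega\cdot k$ amounts to a finite time limit that may be reset at most $k-1$ times.

\subsection{Objectives that are not Borel}

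For these objectives Lemma~\ref{lem:plan} gives the falsifier no plan. His single clock is now an ordinary time limit, and he chooses it after seeing the verifier's clocks.

\begin{proposition}\label{prop:coanalytic}
Let $W$ be co-analytic but not Borel, and let $\Gamma\geq\rbb^*(\M)$ be a cardinal. If $\M,q_0\not\models\varphi$, then $\oV$ has a winning strategy from $(\V,q_0,\varphi)$ in the $\Gamma$-bounded game.
\end{proposition}

\begin{proof}
Let $f_0$ be the verifier's initial setting, with values at most $\gamma<\Gamma$. Let $S$ be the set of pairs $(q,f)$ such that $q$ is reachable from $q_0$ and $f$ is a setting for $\B_{\V}$ with values at most $\gamma$. Then $\mathrm{card}(S)<\Gamma$.

Define $Z_\xi\subseteq S$ by recursion on the ordinal $\xi$. A pair $(q,f)$ belongs to $Z_\xi$ iff for every $\alpha\in\act(A,q)$ there is $\beta\in\act(\overline A,q)$ such that
\[
(o(q,\alpha,\beta),f')\in\bigcup_{\eta<\xi}Z_\eta\quad\text{for every $\col(q)$-update $f'$ of $f$.}
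\]
These sets increase, and once a stage adds nothing, no later stage does. So each element of $Z=\bigcup_\xi Z_\xi$ first appears at a stage below $\Gamma$.

Suppose that $(q_0,f_0)\notin Z$. For every $(q,f)\in S\setminus Z$ there is a tuple $\alpha$ each of whose outcomes $q'$ admits a $\col(q)$-update $f'$ with $(q',f')\notin Z$. Fix such an $\alpha$ for each $(q,f)$, and such an $f'$ for each $(q,f,q')$. Starting from $f_0$, the current setting is then a function of the history, so these choices define a collective strategy for $A$. Each of its paths carries an infinite sequence of updates. As in Proposition~\ref{prop:finite}, its colour sequence is therefore not in $L(\B_{\V})$, and so it is in $W$. This contradicts $\M,q_0\not\models\varphi$.

Thus $(q_0,f_0)\in Z$. Let $\oV$ be honest, keep his clock equal to the stage at which the current pair $(q,f)$ first appears, and answer each $\alpha$ by a $\beta$ as above. Whenever $\V$ manages to update, the stage decreases, so he can update too. The play is finite, so he wins.
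\end{proof}

\section{Game-theoretic vs compositional semantics}\label{sec:main}

\subsection{Equivalence of the semantics}

\begin{theorem}\label{thm:equiv}
Let $\varphi$ be a formula, $\M$ a \CGM\ and $q$ a state. The equivalence
\[
\M,q\models\varphi\quad\text{iff}\quad\M,q\models^g_\Gamma\varphi
\]
holds in each of the following cases.
\begin{enumerate}
\item All objectives in $\varphi$ are Borel, as they are for $\varphi\in\ATLs$, and $\Gamma\geq\rbb^*(\M)$.
\item All objectives in $\varphi$ are co-analytic, and $\Gamma\geq\rbb^*(\M)$ is a cardinal.
\item All objectives in $\varphi$ are in $\Dtwo$, $\M$ is image-finite, and $\Gamma\geq\Gamma_\varphi$. Here $\Gamma_\varphi$ is a countable ordinal independent of $\M$, and $\Gamma_\varphi<\omega^2$ if $\varphi\in\ATLs$.
\item $\varphi\in\ATLs$, $\M$ has $N<\omega$ states, and $\Gamma\geq N\cdot k_\varphi$. Here $k_\varphi<\omega$ is independent of $\M$.
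\end{enumerate}
If all objectives in $\varphi$ are Borel, then also $\M,q\models\varphi$ iff $\M,q\models_u^g\varphi$.
\end{theorem}

\begin{proof}
Take $\Gamma_\varphi$ and $k_\varphi$ to be the largest of the bounds given by Propositions~\ref{prop:countable} and~\ref{prop:regular} for the objectives in $\varphi$, using the latter proposition for \ATLs. (If $\varphi$ has no objectives, take both to be $1$.) We show by induction on the subformula $\psi$ that all positions $(\pl,q',\psi)$ are correct. This is immediate for atoms and Boolean connectives. For a strategic formula, the inductive hypothesis is the standing assumption of Section~\ref{sec:embedded}.

Suppose that the strategic formula is true or that its objective is Borel. By Lemma~\ref{lem:plan}, the player who should win has a good plan. In the unbounded game that player wins by being honest and following it. In the bounded game, Proposition~\ref{prop:general}, \ref{prop:countable} or~\ref{prop:regular} gives a ranking below $\Gamma$, and Lemma~\ref{lem:transfer} gives a winning strategy.

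A false formula with a non-Borel objective can occur only in case~2, and it is covered by Proposition~\ref{prop:coanalytic}.
\end{proof}

\subsection{Optimality of the time limit bound}

The lower bounds will not depend on our choice of rules. We therefore allow an evaluation game to have an arbitrary control structure.

\begin{definition}
A \textbf{protocol} is a rooted directed graph without infinite paths, in which each node is of one of three kinds. It is played on a \CGM, with a current node and a current state $q$.
\begin{itemize}
\item A \textbf{test node} carries a literal $p$ or $\neg p$. The play ends, and Eloise wins iff the literal holds at $q$.
\item A \textbf{choice node} belongs to one of the players. That player picks a successor node, and loses if there is none.
\item A \textbf{step node} carries a player $\pl$ and a coalition $B$, and has one successor node. The play moves to that node and to the state resulting from $\step(\pl,B,q)$.
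\end{itemize}
The \textbf{size} of a protocol is its number of nodes. A protocol \textbf{defines} $\varphi$ on a class of models if, at every state of every model in the class, Eloise has a winning strategy from the root iff $\varphi$ is true there.
\end{definition}

Consider any game with finite plays that is built from tests, one step games and announcements, and whose rules refer only to earlier announcements. Suppose that each announcement is an ordinal below $\Gamma$ or an element of a fixed countable set. Taking the finite records of announcements and steps as nodes, we get a protocol of size at most $\max\{\mathrm{card}(\Gamma),\aleph_0\}$. This applies to the $\Gamma$-bounded games of \cite{GKR18} and to ours.

For the rest of the section, fix $\Agt$ and a coalition $A$ with $\emptyset\neq A\neq\Agt$, and put
\[
\varphi_W:=\coop{A}W(p_1,\dots,p_n).
\]
In the next two proofs, a single agent $a$ chooses the successor at every state. Then $\varphi_W$ says that some path has its colour sequence in $W$ if $a\in A$, and that all paths do if $a\notin A$. At a step node, the player who controls $a$ simply picks a successor. Proposition symbols other than $p_1,\dots,p_n$ are false everywhere.

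\begin{lemma}\label{lem:lower1}
Let $\kappa$ be an infinite regular cardinal, and let $W$ be any objective that is not clopen. No protocol of size less than $\kappa$ defines $\varphi_W$ on the models with $\rbb(\M)\leq\kappa$.
\end{lemma}

\begin{proof}
Since $W$ is not open or not closed, there are words $x$ and $y_j$ $(j<\omega)$ such that $y_j$ agrees with $x$ in the positions $0,\dots,j$, and $y_j\in W$ iff $x\notin W$. Take a protocol of size less than $\kappa$. Let $\hgt$ be its canonical ranking when all edges are marked. The root has some height $\lambda<\kappa$.

Build a model with states $(j,\xi)$ of colour $x(j)$, where $j<\omega$ and either $\xi\leq\lambda$ or $\xi=\infty$. We regard $\infty$ as greater than every ordinal and than itself. For $\xi>0$, the successors of $(j,\xi)$ are all the states $(j+1,\eta)$ with $\eta<\xi$. From $(j,0)$ there is a single path, through new states with colours $y_j(j+1),y_j(j+2),\dots$. All branching degrees are below $\kappa$. Choose $a\in A$ if $x\in W$, and $a\notin A$ otherwise.

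Every path from $(0,\lambda)$ has one of the $y_j$ as its colour sequence, while some path from $(0,\infty)$ has the colour sequence $x$. So $\varphi_W$ has different truth values at these two states.

We claim that, at a node $e$, the winner is the same at all states $(j,\xi)$ with $j$ fixed and $\xi\geq\hgt(e)$. We argue by induction on $\hgt(e)$. Test nodes and choice nodes are immediate. Let $e$ be a step node with successor $e'$, so that $\xi>\hgt(e')$. The successors of $(j,\xi)$ are all the states $(j+1,\eta)$ with $\eta<\hgt(e')$, together with at least one state $(j+1,\eta)$ with $\eta\geq\hgt(e')$. States of the latter kind all have the same winner at $e'$, and the claim follows. Hence the protocol does not distinguish $(0,\lambda)$ from $(0,\infty)$.
\end{proof}

\begin{lemma}\label{lem:lower2}
Let $W$ be any objective. If a countable protocol defines $\varphi_W$ on the models with branching degrees at most $\mathrm{card}(C)$, then $W\in\Dtwo$.
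\end{lemma}

\begin{proof}
For $K\in\mathcal K$, let $\M^a_K$ be the model whose states are the non-empty words in $\Pre(K)$. The colour of a word is its last letter, and agent $a$ chooses among its one-letter extensions. For a node $e$ of the protocol and a non-empty word $u$, consider the set
\[
\{K\in\mathcal K\mid u\in\Pre(K)\text{ and Eloise wins from the node $e$ and the state $u$ in }\M^a_K\}.
\]
It is Borel, by well-founded induction on $e$, since choice nodes give only countable unions and intersections, and step nodes give finite Boolean combinations.

If $a\notin A$, then $K\subseteq W$ iff $\varphi_W$ holds at all one-letter states of $\M_K^a$. If $a\in A$, then $K\cap W=\emptyset$ iff $\varphi_W$ fails at all of them. So for both $Y=W$ and $Y=C^\omega\setminus W$, the set
\[
\mathcal K(Y):=\{K\in\mathcal K\mid K\subseteq Y\}
\]
is Borel. Considering singletons, we see that $Y$ is Borel. It remains to show that $Y$ is $G_\delta$, and here we follow the classical argument.

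Hurewicz's theorem says that if an analytic set $X$ in a Polish space is not $F_\sigma$, then there is a Cantor set $D$ such that $D\setminus X$ is countable and dense in $D$ \cite[Theorem~21.18]{Kec95}. Suppose that $Y$ is not $G_\delta$, and apply the theorem to its complement. Any two countable dense subsets of Cantor space are matched by a homeomorphism. So there is a homeomorphism $\pi\colon2^\omega\to D$ that maps the eventually zero sequences onto $D\cap Y$.

For a non-empty tree $R$ on $\omega$, let $K_R$ be the closure of
\[
\{\pi(0^{r_1}1\cdots0^{r_j}10^\omega)\mid(r_1,\dots,r_j)\in R\}.
\]
The map $R\mapsto K_R$ is Borel, because $u\in\Pre(K_R)$ iff one of the displayed points extends $u$. Also, $\pi^{-1}(K_R)$ contains a sequence with infinitely many ones iff $R$ has an infinite branch. Thus $K_R\in\mathcal K(Y)$ iff $R$ is well-founded. But the set of well-founded trees is not Borel \cite[Theorem~27.1]{Kec95}, a contradiction.
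\end{proof}

\begin{theorem}\label{thm:optimal}
Let $W$ be co-analytic and let $\kappa$ be an infinite regular cardinal. The least size of a protocol that defines $\varphi_W$ on the models with $\rbb(\M)\leq\kappa$ is
\begin{enumerate}
\item finite, if $W$ is clopen;
\item $\kappa$, if $W\in\Dtwo$ and $W$ is not clopen;
\item $\max\{\kappa,\aleph_1\}$, if $W\notin\Dtwo$.
\end{enumerate}
In cases 2 and 3 it is attained by a bounded evaluation game of Section~\ref{sec:gts}.
\end{theorem}

\begin{proof}
If $W$ is clopen, membership in $W$ depends only on the first $m$ colours, for some $m$. Stopping the unbounded embedded game after $m$ rounds then gives a finite protocol for $\varphi_W$. The other lower bounds are Lemmas~\ref{lem:lower1} and~\ref{lem:lower2}. For the upper bounds, apply case~2 of Theorem~\ref{thm:equiv} with $\Gamma=\max\{\kappa,\omega_1\}$, except when $\kappa=\omega$ and $W\in\Dtwo$, where case~3 applies.
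\end{proof}

The objective $\G\F p$ is a dense $G_\delta$ set with dense complement, so by Baire's theorem it is not $F_\sigma$. Lemma~\ref{lem:lower2} thus gives the following.

\begin{corollary}
No countable protocol defines $\coop{A}\G\F p$ on the binary branching models. In particular, no choice of rules makes a \GTS\ for \ATLs\ with finite plays and finite time limits correct on all image-finite models.
\end{corollary}

It is decidable whether an $\omega$-regular set is open, and whether it is $G_\delta$ \cite{Lan69}. So for an objective of \ATLs\ one can decide which case of Theorem~\ref{thm:optimal} applies.

\subsection{Beyond co-analytic objectives}

We now ask whether the definability assumption can be dropped. It can if larger announcements are allowed.

\begin{proposition}\label{prop:continuum}
For every objective $W$, some protocol of size at most $2^{\aleph_0}$ defines $\varphi_W$ on the image-finite models.
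\end{proposition}

\begin{proof}
Eloise names a set $K\in\mathcal K(W)$, and Abelard names $m<\omega$. They play $m$ rounds of the unbounded embedded game. If there is no challenge, Eloise wins iff the declared word is in $\Pre(K)$. If $\varphi_W$ is true, she wins by naming the compact set of colour sequences of a good plan.

Conversely, suppose that she wins by naming $K$. Call a history \emph{safe} if, for every $m$, the coalition can keep its colour sequence in $\Pre(K)$ for $m$ further steps. The initial history is safe. A safe history has finitely many one-step extensions, so a single $m$ witnesses the failure of all the unsafe ones. A tuple of actions that works for $m+1$ steps therefore has only safe outcomes. By always staying safe, the coalition forces the colour sequence into $K\subseteq W$.
\end{proof}

Under the continuum hypothesis, size $\aleph_1$ is thus enough on image-finite models for all objectives. We show that without this hypothesis it may fail already for an analytic objective.

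Say that $G\subseteq\omega^\omega$ is \textbf{bounded on} $x\in2^\omega$ if there is $b\in\omega^\omega$ such that every $g\in G$ satisfies $g(j)\leq b(j)$ for all but finitely many $j$ with $x(j)=1$. Say that $G$ is \textbf{unbounded} if it is not bounded on the constant sequence $1$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:forcing}
In some forcing extension of the constructible universe $L$ there is an unbounded $\mathbf\Sigma^1_2$ set $G\subseteq\omega^\omega$ with the following property. Every subset of $\omega_1$ belongs to an inner model $N$ of ZFC such that $G$ is bounded on some $x\in2^\omega$ that is Cohen generic over $N$.
\end{lemma}

\begin{theorem}\label{thm:limit}
If ZFC is consistent, it remains so with the following statement added: there is an analytic objective $W$ such that no protocol of size at most $\aleph_1$ defines $\varphi_W$ on the binary branching models.
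\end{theorem}

\begin{proof}
Work in the extension of Lemma~\ref{lem:forcing}. As $G$ is $\mathbf\Sigma^1_2$, we have $G=\{g^z\mid z\in R\}$ for a co-analytic set $R\subseteq2^\omega$ and a Borel map $z\mapsto g^z$. Fix five distinct colours $w,c_0,c_1,d_0,d_1$. Let $W$ consist of the words
\[
w^{y(0)+1}c_{x(0)}d_{z(0)}\;w^{y(1)+1}c_{x(1)}d_{z(1)}\cdots\qquad(x,z\in2^\omega,\ y\in\omega^\omega)
\]
such that either $z\notin R$, or $g^z(j)\leq y(j)$ for all but finitely many $j$ with $x(j)=1$. This set is analytic.

For $x\in2^\omega$, define a binary branching model $\M_x$ as follows. At the state $u_j$, of colour $w$, an agent in $A$ either stays or moves to $v_j$, of colour $c_{x(j)}$. At $v_j$, an agent outside $A$ moves to one of two states, of colours $d_0$ and $d_1$. Both of these lead to $u_{j+1}$. We claim that
\begin{equation}\label{eq:bounded}
\M_x,u_0\models\varphi_W\quad\text{iff}\quad G\text{ is bounded on }x.
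\end{equation}
If $b$ is a bound, the coalition wins by playing $y=b$. Conversely, a successful strategy never stays at a state $u_j$ forever, and it determines $y(j)$ from $z(0),\dots,z(j-1)$. Let $b(j)$ be the largest of these $2^j$ values. Every $g\in G$ is $g^z$ for some $z\in R$, which the opponents may play. So $b$ bounds $G$ on $x$.

Suppose that a protocol of size at most $\aleph_1$ defines $\varphi_W$ on all the models $\M_x$. Code it as a subset of $\omega_1$, and take $N$ and $x$ as in Lemma~\ref{lem:forcing}. By \eqref{eq:bounded}, Eloise wins the protocol at $u_0$ in $\M_x$. The winner is computed by well-founded recursion, so this statement is absolute to $N[x]$. Hence some finite prefix $s$ of $x$ forces it over $N$.

Let $x'$ arise from $x$ by flipping all bits after $s$. Then $x'$ is also Cohen generic over $N$ and extends $s$. So Eloise wins in $\M_{x'}$, and by \eqref{eq:bounded} the set $G$ is bounded on $x'$. For all but finitely many $j$ we have $x(j)=1$ or $x'(j)=1$. The maximum of the two bounds therefore contradicts the unboundedness of $G$.
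\end{proof}

Together with Proposition~\ref{prop:continuum}, this shows that the statement ``every analytic objective has a protocol of size at most $\aleph_1$ on the image-finite models'' is independent of ZFC.

\subsection*{Concluding remarks}

Evaluation in finite time extends from \ATL\ to all of \ATLs, and to all co-analytic objectives. The only price is that the bound $\omega$ for image-finite models becomes $\omega_1$, and this price has to be paid exactly for the objectives outside $\Dtwo$.

Theorem~\ref{thm:optimal} classifies strategic operators rather than individual nested formulae. A nested formula can be simpler than its operators. For example, $\coop{\Agt}\F\coop{\emptyset}\F\G p$ is equivalent to the \ATL\ formula $\coop{\Agt}\F\coop{\emptyset}\G p$. We leave open whether it is decidable if a given nested \ATLs\ formula has a countable protocol on the image-finite models.

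\section*{Appendix: technical proofs}

\subsection*{Proof of Proposition~\ref{prop:regular}}

Write $\B=\B_{\pl}$ and $Y=C^\omega\setminus L(\B)$. We find a constant for each claim and each player, and take $k$ to be the largest.

\smallskip\noindent
1. Let $T$ be the tree of any good plan for $\pl$. An $\omega$-regular $G_\delta$ set is recognized by a deterministic B\"uchi automaton \cite{Lan69}, so let $\mathcal D$ be a complete one for $Y$. Number the strongly connected components of the reachable part of $\B\times\mathcal D$ by $0,\dots,k-1$, so that no transition increases the number. No component contains both a marked transition of $\B$ and an accepting state of $\mathcal D$. Otherwise a cycle through both would give a word in $L(\B)\cap Y$.

To a node $(h,s)$ of $T\otimes\B$ associate the pair consisting of $s$ and the state of $\mathcal D$ after $\col(h^-)$. Let $j(h,s)$ be the number of the component of this pair. Let $m(h,s)$ be the supremum of the numbers of marked edges on the paths from $(h,s)$ along which $j$ is constant.

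If the component contains no marked transition, then $m(h,s)=0$. Otherwise it contains no accepting state of $\mathcal D$. Since $\mathcal D$ accepts the colour sequence of every branch of $T$, there is then no infinite path from $(h,s)$ along which $j$ is constant. The graph is finitely branching, so $m(h,s)$ is finite by K\"onig's lemma.

Along an edge, either $j$ decreases, or $j$ is unchanged and $m$ does not increase. In the second case $m$ decreases if the edge is marked. Thus $\omega\cdot j+m$ is a ranking with values below $\omega\cdot k$.

\smallskip\noindent
2. Let $\mathcal D$ be a deterministic parity automaton for $W$. Repeating the one step game, while $\mathcal D$ reads the colours, is a parity game. Parity games on arbitrary graphs are positionally determined \cite{Zie98}. So $\pl$ has a good plan that depends only on $\last(h)$ and on the state $r(h)$ of $\mathcal D$ after $\col(h^-)$. Let $T$ be its tree.

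Map each node $(h,s)$ of $T\otimes\B$ to the triple $(\last(h),r(h),s)$. The triples of the successors of a node, and the markings of the edges to them, depend only on the triple of that node. The triples therefore form a graph each of whose paths lifts to $T\otimes\B$. In particular, none of its paths has infinitely many marked edges. This graph has at most $N\cdot k$ nodes, where $k$ is the product of the numbers of states of $\mathcal D$ and $\B$. Its canonical ranking, pulled back to $T\otimes\B$, has values below $N\cdot k$. \qed

\subsection*{Proof of Lemma~\ref{lem:forcing}}

We use standard facts about forcing and $L$, for which see \cite{Jec03}.

\smallskip\noindent
\emph{The family.} Work in $L$. For $\beta<\omega_1$, let $N_\beta$ be the least level $L_\delta$, with $\delta\geq\beta$, that satisfies ZFC without the power set axiom and contains $g_\eta$ for all $\eta<\beta$. This level is countable. Let $g_\beta\in\omega^\omega$ be the $<_L$-least function that is Cohen generic over $N_\beta$, and put $G=\{g_\beta\mid\beta<\omega_1\}$.

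In any extension of $L$ with the same $\omega_1$, a function belongs to $G$ iff this recursion produces it inside some countable level of $L$. This condition is $\Sigma_1$ over the hereditarily countable sets, so $G$ is $\mathbf\Sigma^1_2$ there. In $L$ the family has the following property.
\begin{itemize}
\item[$(\star)$] Given uncountably many pairwise disjoint sets $\{\beta_1<\dots<\beta_k\}\subseteq\omega_1$ of the same size $k\geq1$, the corresponding tuples $(g_{\beta_1},\dots,g_{\beta_k})$ are dense in some non-empty open subset of $(\omega^\omega)^k$.
\end{itemize}
Indeed, otherwise their closure is nowhere dense and has a code in some $N_\beta$. One of the sets has $\beta_1\geq\beta$. By the product lemma its tuple is generic over $N_\beta$, so it avoids that closure, which is absurd.

\smallskip\noindent
\emph{The forcing.} A condition $p$ is a finite partial function on $\omega_2$ with values $(s_i,t_i,F_i)$. Here the \emph{stems} $s_i\in2^{<\omega}$ and $t_i\in\omega^{<\omega}$ have equal length, and $F_i\subseteq\omega_1$ is finite. A condition $p'$ extends $p$ if $\dom(p)\subseteq\dom(p')$ and, for each $i\in\dom(p)$, the stems are extended, $F_i\subseteq F_i'$, and
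\[
t_i'(j)\geq g_\beta(j)\quad\text{whenever }\beta\in F_i,\ \ |s_i|\leq j<|s'_i|\ \text{ and }\ s_i'(j)=1.
\]
Two conditions with the same stems on their common domain are compatible. By the $\Delta$-system lemma, the forcing therefore has the countable chain condition.

Let $H$ be generic over $L$. In coordinate $i$, the stems build $x_i\in2^\omega$ and $b_i\in\omega^\omega$. By density, $b_i$ bounds $G$ on $x_i$. The forcing is a finite support product with the countable chain condition. So any subset of $\omega_1$ in $L[H]$ lies in $N=L[H{\restriction}J]$ for some $J\in L$ of size at most $\aleph_1$. For $i\in\omega_2\setminus J$, the $i$-th coordinate of $H$ is generic over $N$. The stem $s_i$ of a condition can be extended arbitrarily, by making the new values of $t_i$ large enough. Hence $x_i$ is Cohen generic over $N$.

\smallskip\noindent
\emph{$G$ remains unbounded.} Work in $L$, and suppose that some condition forces a name $\dot b$ to eventually dominate every $g_\alpha$. For each $\alpha<\omega_1$, choose a condition $p_\alpha$ below it and a number $j_\alpha$ such that $p_\alpha$ forces $g_\alpha(j)\leq\dot b(j)$ for all $j\geq j_\alpha$. Let $E_\alpha$ be the union of $\{\alpha\}$ and all the sets $F_i$ of $p_\alpha$. Passing to an uncountable set of indices $\alpha$, we may assume the following.
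\begin{itemize}
\item All $j_\alpha$ are equal to one number $j_0$.
\item The domains of the $p_\alpha$ form a $\Delta$-system with root $R$, and the stems on $R$ do not depend on $\alpha$.
\item The sets $E_\alpha$ form a $\Delta$-system with root $E$, and for $i\in R$ the set $F_i\cap E$ of $p_\alpha$ does not depend on $\alpha$.
\item The sets $E_\alpha\setminus E$ have the same size $k$, and $\alpha$ belongs to $E_\alpha\setminus E$ and occupies the same place in each increasing enumeration.
\end{itemize}
Let $r$ be the condition with domain $R$ given by the common stems and the common sets $F_i\cap E$. By $(\star)$, the tuples belonging to the sets $E_\alpha\setminus E$ are dense among the extensions of some tuple $(u_1,\dots,u_k)$ of finite sequences.

Fix $j\geq j_0$ larger than the lengths of all $u_l$ and of all stems of $r$. Extend $r$ by padding its stems with zeros up to length $j+1$. Extend it further to a condition $r'$ that forces $\dot b(j)=m$ for some $m<\omega$. Let $j'>j$ bound the lengths of the stems of $r'$. By density, and since the space has no isolated points, there are infinitely many $\alpha$ such that
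\[
g_\alpha(j)>m\qquad\text{and}\qquad g_\beta(l)=0\ \text{ for all }\beta\in E_\alpha\setminus E\text{ and }j<l<j'.
\]
The sets $\dom(p_\alpha)\setminus R$ are pairwise disjoint, so one such $\alpha$ satisfies $\dom(p_\alpha)\cap\dom(r')=R$.

Amalgamate $r'$ and $p_\alpha$ by taking, on $R$, the stems of $r'$ and the unions of the sets $F_i$. The result extends $r'$. To see that it extends $p_\alpha$, let $i\in R$, and let $l$ be a new position of the $i$-th stem $s_i$ at which its value is $1$. Then $j<l<j'$. Let $\beta$ belong to the set $F_i$ of $p_\alpha$. If $\beta\in E$, the required inequality $t_i(l)\geq g_\beta(l)$ holds because $r'$ extends $r$. If $\beta\notin E$, it holds because $g_\beta(l)=0$.

The amalgam forces $m<g_\alpha(j)\leq\dot b(j)=m$, a contradiction. \qed

\end{document}
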